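\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The linearized hard-sphere operator]{The linearized Boltzmann operator for hard spheres: absence of embedded eigenvalues and the critical angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type of the linearized Boltzmann collision operator for hard spheres in three dimensions. Let $\nu_0$ be the minimum of the collision frequency $\nu$. We prove that the operator has no eigenvalue in $[\nu_0,\infty)$ and that its spectrum there is purely absolutely continuous. We also prove that eigenfunctions occur exactly in the angular momentum sectors $\ell=0,1,2$, a fact previously indicated by computer-assisted analysis. On the sectors $\ell\ge3$ the integral part $K$ satisfies $K\le\frac{48}{49}(\nu-\nu_0)$, with the best constant. The proofs write $K$ through the Radon transform and expand it into homogeneous forms, each of which is diagonal under the Mellin transform.
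\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
The relaxation of a dilute gas near equilibrium is governed by the spectrum of the linearized collision operator. For Maxwell molecules this spectrum is known explicitly. For hard spheres, whose linearized operator goes back to Hilbert \cite{Hilbert}, no such formula is available, and the spectrum has both a discrete and a continuous part.

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $f=\sqrt\mu\,\varphi\in L^2(\R^3)$, set
\begin{equation}\label{L}
\LL f(v)=\sqrt{\mu(v)}\int_{\R^3}\int_{\Sp}|(v-u)\cdot\omega|\,\mu(u)\,[\varphi(v)+\varphi(u)-\varphi(v')-\varphi(u')]\dd\omega\dd u,
\end{equation}
where $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Then
\[
\LL=\nu-K,\qquad \nu(v)=2\pi\int_{\R^3}|v-u|\mu(u)\dd u,\qquad \nu_0:=\min\nu=4\sqrt{2\pi}.
\]
The operator $\LL$ is self-adjoint and nonnegative on $D(\LL)=\{f:\langle v\rangle f\in L^2\}$, and its essential spectrum is $[\nu_0,\infty)$. It commutes with rotations. It is therefore reduced by the spaces $\HH_\ell$ spanned by products of radial functions and spherical harmonics of degree $\ell$. On $\HH_\ell$ it consists of $2\ell+1$ copies of a radial operator $\LL_\ell$.

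Compactness of $K$ leaves two questions unanswered. Can an eigenvalue lie in $[\nu_0,\infty)$? Which sectors $\HH_\ell$ contain eigenfunctions? We answer both. The related literature falls into three groups.

\begin{itemize}
\item The splitting $\LL=\nu-K$ and the location of the essential spectrum come from Hilbert \cite{Hilbert} and Grad \cite{Grad}; see \cite[Chapter 7]{CIP}. Baranger and Mouhot \cite{BM} gave explicit lower bounds for the spectral gap. Ellis and Pinsky \cite{EP} studied how the zero eigenvalue splits under the transport term.

\item Alterman, Frankowski and Pekeris \cite{AFP} computed low eigenvalues. Ku\v s\v cer and Williams \cite{KW} found infinitely many isotropic eigenvalues accumulating at $\nu_0$. Bobylev and Mossberg \cite{BMo} reduced the radial integral equations to ordinary differential systems and used these for eigenvalue computations and asymptotics.

\item The work closest to ours is that of Klaus \cite{Klaus}. He proved that discrete eigenvalues disappear beyond some critical degree, and his computer-assisted analysis indicated that $\ell=3$ is the first sector without them. Our account of \cite{Klaus} follows the recent paper of Karlin \cite{Karlin}, which also constructs explicit Weyl sequences for the essential spectrum. We know of no earlier result that excludes eigenvalues from $[\nu_0,\infty)$.
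\end{itemize}

\subsection{Main result}
The first theorem concerns the essential spectrum.

\begin{theorem}\label{thm1}
The operator $\LL$ has no eigenvalue in $[\nu_0,\infty)$ and no singular continuous spectrum. For every $\ell\ge0$, the spectrum of $\LL_\ell$ in $[\nu_0,\infty)$ is purely absolutely continuous and fills this interval.
\end{theorem}

\begin{remark}
The threshold $\nu_0$ is included. Moreover, for every $f\in L^2$ orthogonal to the eigenfunctions below $\nu_0$, the spectral theorem gives $e^{\nu_0t}\|e^{-t\LL}f\|\to0$ as $t\to\infty$.
\end{remark}

The second theorem locates the discrete spectrum. Let $\mathcal N_\ell(\varepsilon)$ be the number of eigenvalues of $\LL_\ell$ below $\nu_0(1-\varepsilon)$, counted with multiplicity.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item For $f\in D(\LL)$ orthogonal to $\HH_0\oplus\HH_1\oplus\HH_2$,
\begin{equation}\label{sharp}
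0\le\langle Kf,f\rangle\le\frac{48}{49}\langle(\nu-\nu_0)f,f\rangle,
\end{equation}
and $48/49$ is optimal. For $\ell\ge3$, the operator $\LL_\ell$ has no eigenvalues at all.
\item For $\ell=0,1,2$,
\begin{equation}\label{count}
\lim_{\varepsilon\downarrow0}\frac{\mathcal N_\ell(\varepsilon)}{|\log\varepsilon|}=\frac1{2\pi}\sqrt{12-(\ell+\tfrac12)^2}.
\end{equation}
\end{enumerate}
In particular, $\HH_\ell$ contains an eigenfunction of $\LL$ if and only if $\ell\le2$.
\end{theorem}

\begin{remark}
Inequality \eqref{sharp} also applies to $B(\xi)=-\LL-i\xi\cdot v$ at every wave vector $\xi\ne0$. The azimuthal Fourier modes of order $|m|\ge3$ about $\xi$ span a subspace that reduces $B(\xi)$ and lies in $\bigoplus_{\ell\ge3}\HH_\ell$. On this subspace
\[
\Re\langle B(\xi)f,f\rangle\le-\nu_0\|f\|^2-\tfrac1{49}\langle(\nu-\nu_0)f,f\rangle .
\]
Thus only the orders $|m|\le2$ can carry an eigenvalue with real part at least $-\nu_0$.
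\end{remark}

\begin{remark}
The main contributions are the absence of eigenvalues in $[\nu_0,\infty)$ and the inequality \eqref{sharp}. The absence of singular continuous spectrum and the law \eqref{count} follow by standard methods \cite{Mourre,Sobolev}, and we claim no priority for them. In \cite{Karlin}, a theorem of Dudy\'nski is quoted as excluding accumulation of eigenvalues at $\nu_0$. By \eqref{count}, and in agreement with \cite{KW}, that conclusion does not hold for hard spheres.
\end{remark}

\subsection{Difficulty and key ideas}
Near $v=0$, the operator $\nu_0^{-1}\LL-1$ resembles $\frac16|v|^2-2(-\Delta_v)^{-1}$. Its Fourier transform is a Schr\"odinger operator with an inverse-square potential, which is subcritical in the sector $\ell$ when $(\ell+\frac12)^2>12$. For $\ell=3$ the margin is only two percent, so rough bounds on the kernel cannot decide the question.

\medskip\noindent$\bullet$ \textit{Expansion into homogeneous forms.}
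We write $K$ through the Radon transform, whose role in the gain term is known from \cite{Wennberg}. The resulting weights are power series with explicit positive coefficients. Each power gives a homogeneous quadratic form, which the Mellin transform diagonalizes, as in the theory of sharp Hardy inequalities \cite{Herbst}. This proves \eqref{sharp} one degree at a time. It also shows that the derivative of $\LL$ along dilations is strictly positive for $\ell\ge3$, and the virial argument \cite{Weidmann} then excludes all eigenvalues there.

\medskip\noindent$\bullet$ \textit{The sectors with collision invariants.}
For $\ell\le2$ there are infinitely many eigenvalues, so no commutator can be strictly positive on the whole sector. For $\ell=0,1$ the eigenvalue equation is a differential system of order four, in the spirit of \cite{AFP,BMo}. The conservation laws supply an explicit solution for every value of the spectral parameter. We use it to lower the order to two, and the reduced system has a monotone quantity on the interval where $\nu$ lies below the eigenvalue.

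\medskip\noindent$\bullet$ \textit{The sector $\ell=2$.}
Here there is no conservation law to use. We construct a Pohozaev identity from translations in $|v|^2$, in which the spectral parameter appears only in one term. That term has the favorable sign at and above $\nu_0$. The Mellin transform reduces the rest to the positivity of one explicit polynomial.

\subsection{Outline}
Section \ref{sec2} contains the radial formula for $K$ and the facts about dilations. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} treat $\ell\ge3$, $\ell\in\{0,1\}$ and $\ell=2$, respectively. Section \ref{sec6} counts the eigenvalues and completes the proofs.

\subsection{Other notations}
We write $r=|v|$ and $\Lambda=\ell(\ell+1)$, and $P_\ell$ is the Legendre polynomial. We use $(-1)!!=0!!=1$. Integrals without limits are over $(0,\infty)$. Since $\LL$ is real, we work with real functions. The Mellin transform is $\hat y(z)=\int r^{z-1}y(r)\dd r$, and
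\begin{equation}\label{planch}
\int r^{2j}y^2\dd r=\frac1{2\pi}\int_\R|\hat y(j+\tfrac12+i\tau)|^2\dd\tau .
\end{equation}

\section{Preliminary}\label{sec2}

We recall from \cite{Grad,CIP} that the terms $\varphi(v')$ and $\varphi(u')$ contribute equally to \eqref{L}, and that $K$ has the kernel $k_2-k_1$, where
\begin{equation}\label{kernels}
k_1=\frac{|v-u|}{\sqrt{2\pi}}e^{-\frac{|v|^2+|u|^2}4},\qquad
k_2=\frac{4}{\sqrt{2\pi}\,|v-u|}\exp\Big(-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big).
\end{equation}

\subsection{Radial form of the operator}
Define
\[
n(r)=e^{-r^2/2}+r\int_0^re^{-t^2/2}\dd t,\qquad W=e^{r^2/2}n,\qquad N(r)=\frac1r\int_0^rn(t)\dd t .
\]
Then $n''=e^{-r^2/2}$, $2N=n+n'/r$ and $rW'=(r^2+1)W-1$. These identities give
\begin{equation}\label{series}
W=\sum_{j\ge0}\frac{r^{2j}}{(2j-1)!!},\qquad
e^{r^2/2}N=\sum_{j\ge0}\frac{(j+1)r^{2j}}{(2j+1)!!},\qquad
e^{r^2/2}rN'=\sum_{j\ge1}\frac{j\,r^{2j}}{(2j+1)!!}.
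\end{equation}
In particular, $N'>0$ for $r>0$, $N=1+r^2/6+O(r^4)$ at zero, and $N\asymp r$ at infinity.

Fix a real normalized spherical harmonic $Y$ of degree $\ell$, and write
\begin{equation}\label{fy}
f(v)=r^{-1}e^{r^2/4}y(r)Y(v/r),\qquad \|f\|^2=\int e^{r^2/2}y^2\dd r .
\end{equation}
To $y$ we associate
\[
G(a)=\int_a^\infty P_\ell(a/r)y(r)\dd r,\qquad H(a)=\int_a^\infty G(b)\dd b,\qquad Z(a)=\int\zeta_\ell(a,b)G(b)\dd b,
\]
where $\zeta_0=-\max(a,b)$ and $\zeta_\ell=\min(a,b)$ for $\ell\ge1$. Note that $Z''=-G$.

\begin{lemma}\label{radial}
We have $\nu=\nu_0N(r)$. Under \eqref{fy}, $\nu_0^{-1}K$ acts by
\begin{equation}\label{Ky}
y\longmapsto e^{-r^2/2}\int_0^rP_\ell(a/r)(2WG+Z)(a)\dd a .
\end{equation}
For $\ell\ge1$ its bilinear form is
\begin{equation}\label{form}
\KK(y,\tilde y)=2\int WG\tilde G\dd a+\int H\tilde H\dd a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian density on $\R$. Then $\int_\R|a-b|\gamma(b)\dd b=2\gamma(a)W(a)$. Integrating over $\omega$ with $a=v\cdot\omega$ gives $\nu=\nu_0N$.

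Let $R(\omega,a)$ be the integral of $\sqrt\mu f$ over the plane $\{u\cdot\omega=a\}$. A collision replaces the component $b=u\cdot\omega$ of $u$ by $a=v\cdot\omega$ and preserves the other two components. Integrating those two first, we obtain
\[
\frac{Kf}{\sqrt\mu}(v)=\int_{\Sp}\Big[4W(a)R(\omega,a)-\int_\R|a-b|R(\omega,b)\dd b\Big]_{a=v\cdot\omega}\dd\omega .
\]
By the Funk--Hecke formula, $R=(2\pi)^{1/4}G(a)Y(\omega)$, where $G$ is extended with parity $(-1)^\ell$. For $h$ of that parity, the same formula gives
\[
\int_{\Sp}h(v\cdot\omega)Y(\omega)\dd\omega=\frac{4\pi}rY(v/r)\int_0^rP_\ell(a/r)h(a)\dd a .
\]
If $\ell=0$ or $\ell$ is odd, then $\int_\R|a-b|G(b)\dd b=-2Z(a)$ for $a>0$. If $\ell\ge2$ is even, then $\int_0^1P_\ell=0$ and so $\int G=0$. The identity then holds up to an additive constant, which the last integral annihilates. This proves \eqref{Ky}. Finally, $\iint\min(a,b)G(a)\tilde G(b)\dd a\dd b=\int H\tilde H$, which gives \eqref{form}.
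\end{proof}

Thus $\LL f=\lambda\nu_0f$ is equivalent to
\begin{equation}\label{eig}
p(r)y(r)=\int_0^rP_\ell(a/r)(2WG+Z)(a)\dd a,\qquad p:=(N-\lambda)e^{r^2/2}.
\end{equation}
For $\lambda>1$, the function $p$ has a single simple zero, which we call $r_0$.

\subsection{Dilations}
Let $U_tf(v)=e^{3t/2}f(e^tv)$, $\LL_t=U_t\LL U_{-t}$ and $\dot\LL=\partial_t\LL_t|_{t=0}$.

We use the following form of Mourre's theorem \cite{Mourre}, \cite[Chapter 7]{ABG}. Suppose that a semibounded self-adjoint operator $\LL$ has a domain invariant under a strongly continuous unitary group $U_t$, and that $t\mapsto\LL_t$ is $C^2$ in the operator norm from $D(\LL)$ to $L^2$. Suppose also that, on a bounded open interval $I$,
\begin{equation}\label{mourre}
\mathbf 1_I(\LL)\dot\LL\mathbf 1_I(\LL)\ge c\,\mathbf 1_I(\LL)+\text{a compact operator},\qquad c>0.
\end{equation}
Then $\LL$ has no singular continuous spectrum in $I$.

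\begin{lemma}\label{dilation}
The operator $\dot\LL$ is bounded from $D(\LL)$ to $L^2$, and every eigenfunction of $\LL$ satisfies $\langle\dot\LL f,f\rangle=0$. Each $\LL_\ell$ has essential spectrum $[\nu_0,\infty)$, and $\LL$ has no singular continuous spectrum.
\end{lemma}

\begin{proof}
The exponents in \eqref{kernels} are homogeneous of degree two. Hence the kernels $e^{3t}k_i(e^tv,e^tu)$ and their first three $t$-derivatives are bounded by $C|v-u|^{-1}e^{-c|v-u|^2}$, locally uniformly in $t$. Also $|(r\partial_r)^k\nu|\lesssim\nu$ for $k\le3$. Therefore $\LL_t$ is $C^2$ in the required sense, and $\dot\LL=r\nu'-\dot K$ with $\dot K$ bounded.

The kernel bound is integrable and square integrable in $v-u$. So $K\langle v\rangle^{-1}$ and $\dot K\langle v\rangle^{-1}$ are norm limits of Hilbert--Schmidt operators. Weyl's theorem gives the essential spectrum, and $\chi(\LL)-\chi(\nu)$ is compact for $\chi\in C_c(\R)$.

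If $\bar I\subset(\nu_0,\infty)$ is compact, choose $\chi\in C_c((\nu_0,\infty))$ equal to one on $I$. Then $r\nu'\ge c\chi(\nu)$ for some $c>0$, and \eqref{mourre} follows. This excludes singular continuous spectrum.

Finally, if $f$ is an eigenfunction, then $\langle(\LL_t-\LL)f,U_tf\rangle=0$. Divide by $t$ and let $t\to0$.
\end{proof}

\section{The sectors $\ell\ge3$}\label{sec3}
In this section $\ell\ge3$ and $y\in C_c^\infty(0,\infty)$. The inequalities we prove extend to $D(\LL)\cap\bigoplus_{\ell\ge3}\HH_\ell$ by density and orthogonality.

\subsection{Mellin symbols}
The moments of the Legendre polynomial are
\begin{equation}\label{m}
m(z)=m_\ell(z):=\int_0^1t^zP_\ell(t)\dd t=\frac1{z+\ell+1}\prod_{\substack{k=\ell-2,\ell-4,\dots\\k\ge0}}\frac{z-k}{z+k+1}.
\end{equation}
The product formula gives
\begin{gather}
m(z)m(-1-z)=\frac1{(\ell-z)(\ell+1+z)},\qquad m(z-2)=m(z)\,\frac{z(z+1)-\Lambda}{z(z-1)},\label{mid}\\
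\kappa(z):=\frac{m(z)m(1-z)}{z(1-z)}=\frac1{(\ell-z)(\ell+1+z)(\ell+2-z)(\ell-1+z)}.\label{kappa}
\end{gather}
We have $\hat G(z+1)=m(z)\hat y(z+2)$ and $\hat H(z)=\hat G(z+1)/z$. Parseval's formula therefore gives
\begin{align}
\int a^{2k}G\tilde G\dd a&=\frac1{2\pi i}\int_{\Re z=c}m(z)m(2k-1-z)\,\hat y(z+2)\,\hat{\tilde y}(2k+1-z)\dd z,\quad -1<c<2k,\label{P1}\\
\int H\tilde H\dd a&=\frac1{2\pi i}\int_{\Re z=c}\kappa(z)\,\hat y(z+2)\,\hat{\tilde y}(3-z)\dd z,\quad 0<c<1.\label{P2}
\end{align}
Here $\hat y$ and $\hat{\tilde y}$ are entire and decay rapidly in vertical strips. By \eqref{mid} and \eqref{kappa}, the contours in \eqref{P1} with $k=0$ and in \eqref{P2} may be moved to any $c\in(-1,3)$.

In a term with index $j\ge1$ we always write
\[
\sigma=j-\tfrac32,\qquad z=\sigma+i\tau,\qquad \mathrm d\eta_j=\frac1{2\pi}|\hat y(j+\tfrac12+i\tau)|^2\dd\tau .
\]
For $j=1$ and $j=2$, the identities above give
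\begin{align}
j=1:&\quad |m|^2=\frac1{(\ell+\frac12)^2+\tau^2}\le\frac4{49},\label{j1}\\
j=2:&\quad |m|^2=d\kappa,\qquad \kappa=\frac1{(d+\ell(\ell-1))(d+(\ell+1)(\ell+2))},\qquad d:=|z|^2.\label{j2}
\end{align}

\begin{lemma}\label{mbound}
For $j\ge2$,
\[
|m_\ell(z)|^2\le\frac1{M_{j,\ell}},\qquad M_{j,\ell}:=\Big(\sqrt{2(2\ell-3)(j-1)}+\sqrt{2(2\ell-1)j}\Big)^2 .
\]
In particular, $M_{2,\ell}>47$, $M_{3,\ell}>79$, and $M_{j,\ell}\ge26j$ for $j\ge3$.
\end{lemma}

\begin{proof}
Every factor in the product \eqref{m} has modulus at most one. Keep only the factor $k=\ell-2$, and put $X=|z-\ell+2|^2$. Then $|z+\ell-1|^2=X+c_1$ and $|z+\ell+1|^2=X+c_2$, where $c_1=2(2\ell-3)(j-1)$ and $c_2=2(2\ell-1)j$. Now use
\begin{equation}\label{amgm}
(X+c_1)(X+c_2)\ge(\sqrt{c_1}+\sqrt{c_2})^2X .
\end{equation}
The numerical bounds follow because $M_{j,\ell}/j$ increases in $j$ and in $\ell$.
\end{proof}

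\subsection{The sharp inequality}
\begin{proposition}\label{propsharp}
Inequality \eqref{sharp} holds, and its constant is optimal.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{form}. By \eqref{series} and \eqref{form}--\eqref{P2},
\[
\KK(y,y)=\sum_{j\ge1}\int_\R\Big(\frac{2|m|^2}{(2j-3)!!}+\delta_{j2}\kappa\Big)\dd\eta_j,\qquad
\int(N-1)e^{r^2/2}y^2\dd r=\sum_{j\ge1}w_j\int_\R\dd\eta_j,
\]
where $w_j=\frac{j+1}{(2j+1)!!}-\frac1{(2j)!!}$. We compare the two sums term by term.

For $j=1$, \eqref{j1} gives $2|m|^2\le\frac8{49}=\frac{48}{49}w_1$. For $j=2$, \eqref{j2} gives
\[
2|m|^2+\kappa\le\frac{2d+1}{(d+6)(d+20)}\le\frac1{15}<\frac{48}{49}\cdot\frac3{40}=\frac{48}{49}w_2 .
\]
The ratio $(2j+1)!!/((j+1)(2j)!!)$ decreases in $j$ and equals $35/64$ at $j=3$. Hence, for $j\ge3$, Lemma \ref{mbound} gives
\[
\frac{2|m|^2}{(2j-3)!!}\le\frac4{13}\,\frac{j}{(2j+1)!!}\le\frac{48}{49}\cdot\frac{29}{64}\,\frac{j+1}{(2j+1)!!}\le\frac{48}{49}w_j .
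\]

For optimality take $\ell=3$, replace $y$ by $y(\cdot/\varepsilon)$, and let $\varepsilon\to0$. The quotient of the two sums tends to $\int12|m|^2\dd\eta_1/\int\mathrm d\eta_1$. Since $C_c^\infty(0,\infty)$ is dense in $L^2(r^2\dd r)$, the supremum of this expression is $12\sup_\tau|m|^2=48/49$.
\end{proof}

\subsection{Positivity of the commutator}
\begin{proposition}\label{propcomm}
For $f\in D(\LL)\cap\HH_\ell$ with $\ell\ge3$,
\[
\langle\dot\LL f,f\rangle\ge\frac{\nu_0}{147}\int_{\R^3}|v|^2e^{-|v|^2/2}|f|^2\dd v .
\]
\end{proposition}

\begin{proof}
Under \eqref{fy}, the generator of $U_t$ is $y\mapsto ry'+\frac12y+\frac12r^2y$. Therefore
\[
\nu_0^{-1}\langle\dot\LL f,f\rangle=\int rN'e^{r^2/2}y^2\dd r+2\KK(y,ry'+\tfrac12y)+\KK(y,r^2y).
\]
Expand by \eqref{series}. For the second term use \eqref{P1} with $k=j-1$ and \eqref{P2} with $j=2$. The operator $r\partial_r+\frac12$ contributes a factor whose real part is $-j$. For the third term use \eqref{P1} with $k=j-2$ and \eqref{P2} with $j=3$. In each case take $c=\sigma$. We obtain
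\[
\nu_0^{-1}\langle\dot\LL f,f\rangle=\sum_{j\ge1}\int_\R S_j\dd\eta_j,\qquad S_1=\tfrac13-4|m|^2,
\]
and, for $j\ge2$,
\begin{equation}\label{Sj}
(2j-3)!!\,S_j=\frac j{4j^2-1}-\Phi_j-4\delta_{j2}\kappa+3\delta_{j3}\Re\kappa ,
\end{equation}
where $\Phi_j=4j|m(z)|^2-4\sigma\Re\big(m(z)\overline{m(z-2)}\big)$. Put $\beta=\sigma(\sigma-1)$. By \eqref{mid},
\begin{equation}\label{Phi}
\Phi_j=|m|^2\Big[6-\frac{8\beta}{|z-1|^2}+\frac{4\sigma\Lambda(\beta-\tau^2)}{|z(z-1)|^2}\Big].
\end{equation}

\medskip\noindent\textit{The terms $j\le3$.}
By \eqref{j1}, $S_1\ge\frac1{147}$. By \eqref{j2} and Lemma \ref{mbound},
\[
S_2=\tfrac2{15}-(6d+6-2\Lambda)\kappa\ge\tfrac2{15}-6|m|^2\ge\tfrac2{15}-\tfrac6{47}>0 .
\]
For $j=3$ we have $\kappa^{-1}=((\ell+\frac12)^2+\tau^2)(\Lambda-z(z+1))$, whose real part is positive. Thus $\Re\kappa>0$. If $\tau^2\ge\frac34$, then $\Phi_3\le6/79<0.076$. If $\tau^2<\frac34$, then \eqref{mid} and \eqref{j1} give
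\[
\Phi_3=\frac{6(\frac34-\tau^2)(\Lambda-|z|^2)}{((\ell+\frac12)^2+\tau^2)\,|\Lambda-z(z+1)|^2}\le\frac{9/2}{(\Lambda-\frac{15}4)^2}<0.067 .
\]
Hence $S_3\ge\frac13(\frac3{35}-0.076)>0.003$.

\medskip
Now let $j\ge4$, so that $\sigma\ge\frac52$. By \eqref{Sj}, $S_j\ge0$ wherever $\Phi_j\le\frac1{4j}$. If $\tau^2\ge\beta$, this holds because $\Phi_j\le6|m|^2\le\frac3{13j}$. From now on assume $\tau^2<\beta$.

Put $X=\beta+\tau^2$ and $h=(\beta-\tau^2)/X\in(0,1]$. Since $|z-1|^2\le X$ and $|z(z-1)|^2=X^2+\tau^2$,
\[
\Phi_j\le|m|^2\big[2+4h(\sigma\Lambda/X-1)\big].
\]
If $X\ge\sigma\Lambda$, then $\Phi_j\le2|m|^2\le\frac1{4j}$. Otherwise
\begin{equation}\label{Phib}
\Phi_j\le|m|^2(4\sigma\Lambda/X-2).
\end{equation}

\medskip\noindent\textit{The case $\ell\ge5$.}
It suffices to prove
\begin{equation}\label{goal}
16\sigma j\,\ell(\ell+1)|m_\ell|^2\le X .
\end{equation}
We use the relation $m_\ell=m_{\ell-2}\,(z-\ell+2)/(z+\ell+1)$.

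Suppose first that $5\le\ell\le2j-2$. Then $|z-\ell+2|^2\le X$ and $|z+\ell+1|^2\ge4\sigma(\ell+1)$. The left side of \eqref{goal} is therefore at most $4j\ell X/M_{j,\ell-2}$. Since $(\sqrt{c_1}+\sqrt{c_2})^2\ge3c_1+c_2$ for $c_2\ge c_1$, and $j-1\ge\frac34j$,
\[
M_{j,\ell-2}\ge6(2\ell-7)(j-1)+2(2\ell-5)j\ge(13\ell-\tfrac{83}2)j\ge4j\ell .
\]
This proves \eqref{goal} in that range.

If $\ell\ge2j-1$, then $\sigma\le\ell/2-1$, so $|z+\ell+1|^2\le\frac52\ell^2\le j\Lambda$. Consequently
\[
\frac{|m_\ell|^2}{|m_{\ell-2}|^2}=1-\frac{2j(2\ell-1)}{|z+\ell+1|^2}\le\frac{(\ell-2)(\ell-1)}{\ell(\ell+1)} .
\]
Descending in steps of two reduces \eqref{goal} to $\ell\in\{2j-3,2j-2\}$. Both values are at least five, so they are already covered.

\medskip\noindent\textit{The case $\ell=4$.}
Here $m=z(z-2)/((z+1)(z+3)(z+5))$ and $|z(z-2)|\le|z-1|^2+1\le X$. By \eqref{amgm},
\[
|z+1|^2|z+3|^2=(X+3\sigma+1)(X+7\sigma+9)\ge(19\sigma+16)X .
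\]
Using \eqref{Phib} and $X\ge\beta$, we obtain
\[
\Phi_j\le\frac{2\sigma(41-\sigma)}{(19\sigma+16)(\sigma+5)^2}\le\frac1{4\sigma+6}=\frac1{4j}.
\]
The second inequality is equivalent to $\sigma(27\sigma^2-110\sigma+143)+400\ge0$. It holds because the quadratic has negative discriminant.

\medskip\noindent\textit{The case $\ell=3$.}
Now \eqref{Phi} reads
\[
\Phi_j=\frac{6|z-1|^2-8\beta+48\sigma(\beta-\tau^2)/|z|^2}{|z+2|^2|z+4|^2}.
\]
The numerator is convex in $\tau^2$. Evaluating it at $\tau^2=0$ and $\tau^2=\beta$ gives
\[
\Phi_j\le\psi_j:=\frac{(\sigma-1)\max(42-2\sigma,\,4\sigma-6)}{(\sigma+2)^2(\sigma+4)^2}.
\]
For $j\ge9$ the maximum is at most $(\sigma+4)^2/4$, so $\psi_j\le\frac1{4j}$. The remaining values satisfy
\[
\psi_4<0.0649,\quad\psi_5<0.0515,\quad\psi_6<0.0379,\quad\psi_7<0.0275,\quad\psi_8<0.0201 .
\]
Together with the bound for $\tau^2\ge\beta$, this shows that for all $\tau$,
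\[
S_4\ge-10^{-4},\qquad S_5\ge-10^{-5},\qquad S_6\ge3\cdot10^{-6},\qquad S_j\ge0\quad(j\ge7).
\]
By \eqref{planch}, the terms $3\le j\le6$ add up to at least
\[
10^{-6}\int r^6\,(3000-100r^2-10r^4+3r^6)\,y^2\dd r .
\]
The polynomial is positive, as one sees by treating $r^2\le10$ and $r^2\ge10$ separately.

\medskip
In every case the sum over $j\ge2$ is nonnegative. The term $j=1$ is at least $\frac1{147}\int r^2y^2\dd r$, which is the claim.
\end{proof}

\section{The sectors $\ell=0$ and $\ell=1$}\label{sec4}

\begin{proposition}\label{prop01}
For $\ell\in\{0,1\}$, the operator $\LL_\ell$ has no eigenvalue in $[\nu_0,\infty)$.
\end{proposition}

\begin{proof}
Let $y\in L^2(e^{r^2/2}\dd r)$ solve \eqref{eig} with $\lambda\ge1$. Put $A(r)=\int_r^\infty s^{-\ell}y\dd s$ and $g=r^\ell py$. Since $P_\ell(t)=t^\ell$, we have $G=r^\ell A$. The functions $A,g,Z,Z'$ are locally absolutely continuous on $(0,\infty)$, and
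\begin{equation}\label{sys01}
A'=-r^{-\ell}y,\qquad g'=2Wr^{2\ell}A+r^\ell Z,\qquad Z''=-r^\ell A .
\end{equation}
As $r\to0$, the definitions and \eqref{eig} give
\begin{equation}\label{zero01}
A=O(r^{-\ell/2}),\qquad Z=O(r^\ell),\qquad Z'=O(r^{1-\ell}),\qquad g=O(r^{2\ell+1-\ell/2}).
\end{equation}

\medskip\noindent\textit{Reduction of the order.}
The identities $n''=e^{-r^2/2}$ and $2N=n+n'/r$ show that \eqref{sys01} has the particular solution
\[
y_*=r^{\ell+1}e^{-r^2/2},\quad A_*=e^{-r^2/2},\quad g_*=(N-\lambda)r^{2\ell+1},\quad
Z_*=\begin{cases}-n-\lambda,&\ell=0,\\ n'-3\lambda r,&\ell=1.\end{cases}
\]
It also satisfies \eqref{zero01}. Since $0\le n'\le r$, we have $|Z_*|\ge\lambda r^\ell$.

By \eqref{sys01}, the expression $Ag_*-gA_*-(ZZ_*'-Z'Z_*)$ is constant. By \eqref{zero01}, the constant is zero. Define
\[
c=Z/Z_*,\qquad U=A-cA_*,\qquad V=g-cg_* .
\]
Away from the zero of $p$, these satisfy
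\begin{equation}\label{red}
c'=\frac{VA_*-Ug_*}{Z_*^2},\qquad U'=-\frac V{r^{2\ell}p}-c'A_*,\qquad V'=2Wr^{2\ell}U-c'g_* .
\end{equation}

\medskip\noindent\textit{The case $\lambda>1$.}
From \eqref{red},
\[
(UV)'=\Big(-\frac1{r^{2\ell}p}-\frac{A_*^2}{Z_*^2}\Big)V^2+\Big(2Wr^{2\ell}+\frac{g_*^2}{Z_*^2}\Big)U^2 .
\]
Both coefficients are positive on $(0,r_0)$, because there
\[
-\frac1{r^{2\ell}p}=\frac{e^{-r^2/2}}{r^{2\ell}(\lambda-N)}>\frac{e^{-r^2}}{\lambda^2r^{2\ell}}\ge\frac{A_*^2}{Z_*^2}.
\]
The product $UV$ tends to zero at the origin by \eqref{zero01}. It also vanishes at $r_0$. Indeed, $g_*(r_0)=0$, and $g(r_0)=0$ because $g$ is continuous and $g/p$ is square integrable near $r_0$. Hence $U=V=0$ on $(0,r_0)$, and $c$ equals a constant $c_0$ there.

Subtract $c_0$ times the particular solution, and mark the differences with a bar. They solve \eqref{sys01} and vanish on $(0,r_0)$. Put $I(r)=\int_{r_0}^r|\bar y|$. On any bounded interval to the right of $r_0$, \eqref{sys01} gives $|\bar A|+|\bar Z|\lesssim I$ and then $|\bar g|\lesssim(r-r_0)I$. Since $p\gtrsim r-r_0$, we obtain $I'\lesssim I$. Thus $I=0$, and $y=c_0y_*$ everywhere.

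\medskip\noindent\textit{The case $\lambda=1$.}
Now $p=r^2/6+O(r^4)$. By \eqref{red}, the vector $X=(U,r^{-2\ell-1}V)$ solves $rX'=\mathsf M(r)X$, where $\mathsf M$ is analytic near zero and
\[
\mathsf M(0)=\begin{pmatrix}0&-6\\2&-2\ell-1\end{pmatrix}.
\]
The eigenvalues of this matrix are $-(\ell+\frac12)\pm i\sqrt{12-(\ell+\frac12)^2}$. By the Frobenius method \cite[Chapter 4]{CL}, every nonzero solution satisfies $|X|\asymp r^{-\ell-1/2}$ near zero. But \eqref{zero01} gives $X=O(r^{-\ell/2})$. Hence $X=0$ on $(0,\infty)$, and again $y=c_0y_*$ with $c_0$ constant.

\medskip
In both cases $f$ is a multiple of $\sqrt\mu$ or of $(e\cdot v)\sqrt\mu$ for some $e\in\R^3$. Therefore $\LL f=0$, and since $\lambda>0$ we conclude that $f=0$.
\end{proof}

\section{The sector $\ell=2$}\label{sec5}

Throughout this section, $y$ corresponds to a solution $f\in D(\LL)\cap\HH_2$ of $\LL f=\lambda\nu_0f$ with $\lambda\ge1$. We will show that $y=0$.

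\subsection{The differential system}
Define
\[
A=\int_r^\infty\frac y{s^2}\dd s,\qquad E=\frac12\int_r^\infty\Big(1-\frac{r^2}{s^2}\Big)y\dd s,\qquad g=r^2py,\qquad S=\int_0^r\rho E\dd s,
\]
where
\[
\rho=2rW'-r^2=\sum_{k\ge1}\rho_kr^{2k},\qquad\rho_1=3,\qquad\rho_k=\frac{4k}{(2k-1)!!}\quad(k\ge2).
\]
Then $G=r^2A-E=-(rE)'$ and $Z'=H=rE$. Multiplying \eqref{eig} by $r^2$ and differentiating gives
\[
g'=r^2(2WG+Z)-r\int_0^r(2WG+Z)\dd a .
\]
After an integration by parts we arrive at
\begin{equation}\label{sys2}
E'=-rA,\qquad A'=-r^{-2}y,\qquad g'=2Wr^4A-rS,\qquad S'=\rho E .
\end{equation}

\begin{lemma}\label{reg}
The function $y$ is continuous on $(0,\infty)$. Near zero, $E$ and $A$ are bounded, while $y$ and $S$ are $O(r^3)$. As $r\to\infty$, for every $k$,
\[
|y|+|A|+|E|=O(r^{-k}e^{-r^2/4}),\qquad |g|+|S|=O(r^{-k}e^{r^2/4}).
\]
\end{lemma}

\begin{proof}
By \eqref{sys2}, $g$ is $C^1$. If $\lambda>1$, then $g(r_0)=0$ because $y\in L^2$. Hence $y$ is continuous.

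By \eqref{kernels}, $K$ is bounded on every polynomially weighted $L^2$ space. The equation $(\nu-\lambda\nu_0)f=Kf$ then gives $\langle v\rangle^kf\in L^2$ for every $k$, by induction. The Cauchy--Schwarz inequality yields the bounds on $A$ and $E$ at infinity, and \eqref{sys2} yields the others.

Near zero, the definitions and \eqref{eig} give $E=O(1)$, $A=O(r^{-3/2})$, $S=O(r^3)$ and $g=O(r^{7/2})$. If $\lambda>1$, it follows in turn that $y=O(r^{3/2})$, $A=O(1)$, $g=O(r^5)$ and $y=O(r^3)$.

If $\lambda=1$, the vector $X=(E,r^2A,r^{-3}g,r^{-3}S)$ is bounded near zero and solves
\begin{gather*}
rX_1'=-X_2,\qquad rX_2'=2X_2-(r^2/p)X_3,\\
rX_3'=2WX_2-3X_3-r^2X_4,\qquad rX_4'=(\rho/r^2)X_1-3X_4 .
\end{gather*}
The coefficients are analytic in $r^2$, and the exponents at zero are $0$, $-3$ and $(-1\pm i\sqrt{23})/2$. By the Frobenius method, every bounded solution is a multiple of the one with exponent zero, which is analytic in $r^2$. So $E$ and $A=-E'/r$ are analytic in $r^2$, and $y=-r^2A'=O(r^3)$.
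\end{proof}

\subsection{A Pohozaev identity}
\begin{lemma}\label{poho}
Let $p_1=(N-1)e^{r^2/2}$ and
\begin{equation}\label{I}
\mathcal I=\int\Big\{\frac{N'e^{r^2/2}}r\,y^2+\big[2r^2(W+1)-5(rp_1)'\big]A^2+\Big[\Big(\frac\rho r\Big)'-\Big(1+\frac5{r^2}\Big)\rho\Big]E^2+\frac{10SE}{r^3}\Big\}\dd r .
\end{equation}
Then
\[
\mathcal I=-5(\lambda-1)\int(re^{r^2/2})'A^2\dd r\le0 .
\]
\end{lemma}

\begin{proof}
Put $\theta=1+5/r^2$ and
\[
\Psi=\frac\rho rE^2+2SA-2Wr^3A^2-\frac{py^2}r-\theta\,(SE-gA)-5rpA^2 .
\]
By Lemma \ref{reg}, $\Psi$ is continuous and tends to zero at both ends of $(0,\infty)$. Away from the zero of $p$, we use \eqref{sys2} and $py^2/r=g^2/(pr^5)$ to compute
\begin{align*}
\Big(\frac\rho rE^2+2SA-2Wr^3A^2-\frac{py^2}r\Big)'&=\Big(\frac\rho r\Big)'E^2-(2Wr^3)'A^2+\frac{(pr^5)'}{r^6}y^2,\\
(SE-gA)'&=\rho E^2-2Wr^4A^2+py^2,\\
\theta'gA-(5rpA^2)'&=-5(rp)'A^2 .
\end{align*}
Moreover,
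\[
\frac{(pr^5)'}{r^6}-\theta p=\frac{N'e^{r^2/2}}r,\qquad 2\theta Wr^4-(2Wr^3)'=2r^2(W+1),
\]
where the second identity uses $rW'=(r^2+1)W-1$. Hence $\Psi'$ is the integrand of \eqref{I} with $p$ in place of $p_1$. Integrate, and use $p=p_1-(\lambda-1)e^{r^2/2}$.
\end{proof}

\subsection{Positivity of the functional}
\begin{lemma}\label{Ipos}
If $y\ne0$, then $\mathcal I>0$.
\end{lemma}

\begin{proof}
\noindent\textit{Expansion.}
By \eqref{series}, the coefficients of $y^2$, $A^2$ and $E^2$ in \eqref{I} are, respectively,
\[
\frac13+\sum_{k\ge0}c_kr^{2k+2},\qquad\frac32r^2+\sum_{k\ge0}\alpha_kr^{2k+4},\qquad\sum_{k\ge0}e_kr^{2k},
\]
where
\begin{gather*}
c_k=\frac{k+2}{(2k+5)!!},\qquad\alpha_k=\frac{\gamma_k-k-9}{(2k+3)!!},\qquad\gamma_k=\frac{5(2k+5)!!}{(2k+4)!!},\\
e_0=-12,\qquad e_1=-\frac{25}3,\qquad e_k=-\frac{12k+16}{(2k+1)!!}\quad(k\ge2).
\end{gather*}
We also expand $\rho$ inside $S$. With absolute values of the coefficients, all these series are $O(\langle r\rangle^Ce^{r^2/2})$. Lemma \ref{reg} therefore justifies termwise integration.

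Since $y=-r^2A'$, Hardy's inequality $\int r^4A'^2\ge\frac94\int r^2A^2$ gives
\[
\frac13\int y^2+\frac32\int r^2A^2\ge\frac94\int r^2A^2=\frac94\int E'^2 .
\]

For the terms with index $k$, let $z=k+\frac12+i\tau$ and $t=|z|^2$. Then $|z+2|^2=t+4k+6$. The Mellin transforms of $r^2A$, $ry$ and $r^{-2k-3}\int_0^rs^{2k+2}E\dd s$ are $z\hat E$, $z(z+2)\hat E$ and $\hat E/(2k+3-z)$. Hence
\begin{equation}\label{IT}
\mathcal I\ge\frac94\int E'^2\dd r+\sum_{k\ge0}\frac1{2\pi}\int_\R T_k(t)\,|\hat E(z)|^2\dd\tau,
\end{equation}
where $t\ge(k+\frac12)^2$ and
\[
T_k(t)=c_kt(t+4k+6)+\alpha_kt+e_k+\frac{5(2k+5)\rho_{k+1}}{t+4k+6}.
\]

\medskip\noindent\textit{Lower bounds for $T_k$.}
For $k\ge6$ we have $\gamma_k>15$ and $t+4k+6\ge(2k+5)^2/4$. Dropping the last term of $T_k$,
\[
(2k+3)!!\,T_k\ge t\,\frac{2k^2+5k+34}4-(12k+16)(2k+3)\ge34(k+\tfrac12)^2-(12k+16)(2k+3)\ge0 .
\]
For $k\le5$ we evaluate $T_k$ and $T_k'$ at one point $t_k$. The decimals below are truncated.
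\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|r|r}
k&T_k(t)&t_k&T_k(t_k)&T_k'(t_k)\\\hline
0&\frac2{15}t(t+6)+\frac18t-12+\frac{75}{t+6}&\frac32&-0.31250&-0.00833\\
1&\frac1{35}t(t+10)+\frac1{16}t-\frac{25}3+\frac{280}{3(t+10)}&\frac{13}4&0.14417&0.00230\\
2&\frac4{945}t(t+14)+\frac{167}{128\cdot105}t-\frac83+\frac{36}{t+14}&\frac{25}4&-0.27551&0.03680\\
3&\frac1{2079}t(t+18)+\frac{393}{256\cdot945}t-\frac{52}{105}+\frac{176}{21(t+18)}&12&-0.02321&0.01251\\
4&\frac6{135135}t(t+22)+\frac{1703}{1024\cdot10395}t-\frac{64}{945}+\frac{1300}{945(t+22)}&\frac{81}4&0.00606&0.00216\\
5&\frac7{2027025}t(t+26)+\frac{3503}{2048\cdot135135}t-\frac{76}{10395}+\frac{1800}{10395(t+26)}&\frac{121}4&0.00202&0.00025
\end{array}
\]
We have $T_k''\ge2c_k>0$. For $k=0,1$, this gives $T_k\ge T_k(t_k)-T_k'(t_k)^2/(4c_k)$. For $k=3$, we use the tangent at $t_3$. For $k=2,4,5$, the point $t_k$ is the left endpoint of the range of $t$, and $T_k'(t_k)>0$. Therefore
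\[
T_0\ge-0.32,\quad T_1\ge0.14,\quad T_2\ge-0.28,\quad T_3\ge\frac t{80}-0.175,\quad T_4\ge0.006,\quad T_5\ge0.002 .
\]

\medskip\noindent\textit{A Sturm--Liouville inequality.}
Write $x=r^2$. By \eqref{planch} and \eqref{IT}, we have $\mathcal I\ge\int(\mathfrak aE'^2+\mathfrak bE^2)\dd r$, where
\[
\mathfrak a=\frac94+\frac{x^4}{80},\qquad\mathfrak b=-0.32+0.14x-0.28x^2-0.175x^3+0.006x^4+0.002x^5 .
\]
Let $\phi=0.32r+0.06r^7$. Integration by parts gives
\[
\int(\mathfrak aE'^2+\mathfrak bE^2)\dd r=\int\mathfrak a\Big(E'+\frac{\phi E}{\mathfrak a}\Big)^2\dd r+\int\frac{\mathfrak a(\mathfrak b+\phi')-\phi^2}{\mathfrak a}\,E^2\dd r .
\]
The following identities are exact:
\begin{align*}
\frac{80000}x\big[\mathfrak a(\mathfrak b+\phi')-\phi^2\big]
&=2x^8+6x^7-43x^6-280x^5+500x^4-1992x^3+44100x^2-50400x+17008\\
&=x^3(x-4)^2(2x^3+22x^2+101x+176)+2(12x^2-101x+60)^2\\
&\qquad+4x^4+40x^3+(20818x^2-26160x+9808).
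\end{align*}
The last quadratic has negative discriminant, so the whole expression is positive for $x>0$. Hence $\mathcal I>0$ unless $E=0$. In that case $y=0$ by \eqref{sys2}.
\end{proof}

Lemmas \ref{poho} and \ref{Ipos} together give the following result.

\begin{proposition}\label{prop2}
The operator $\LL_2$ has no eigenvalue in $[\nu_0,\infty)$.
\end{proposition}

\section{The discrete spectrum and proofs of the theorems}\label{sec6}

We count eigenvalues by the method that Sobolev \cite{Sobolev} used for the Efimov effect. For a compact self-adjoint operator $B$ and $b>0$, let $\mathfrak n(b,B)$ be the number of eigenvalues greater than $b$.

We need the following case of the Kac--Murdock--Szeg\H o theorem \cite{KMS}. Let $C$ be the convolution with $6q^{-1}e^{-q|t|}$, $q>0$, whose symbol is $12/(q^2+\tau^2)$. Let $C_J$ be its compression to an interval $J$. Then
\begin{equation}\label{szego}
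\lim_{|J|\to\infty}\frac{\mathfrak n(b,C_J)}{|J|}=\frac1{2\pi}\Big|\Big\{\tau:\frac{12}{q^2+\tau^2}>b\Big\}\Big|=\frac1\pi\sqrt{(12/b-q^2)_+}\,.
\end{equation}

\begin{proposition}\label{propcount}
The limit \eqref{count} holds for $\ell=0,1,2$.
\end{proposition}

\begin{proof}
Identify the radial space with $L^2(\mathrm dr)$ through $y\mapsto e^{r^2/4}y$. By Lemma \ref{radial}, $\nu_0^{-1}K$ has a symmetric kernel which, for $r\le s$, equals
\[
\mathsf k(r,s)=e^{-\frac{r^2+s^2}4}\Big[2\int_0^rW(a)P_\ell(\tfrac ar)P_\ell(\tfrac as)\dd a+\int_0^r\!\!\int_0^s\zeta_\ell(a,b)P_\ell(\tfrac ar)P_\ell(\tfrac bs)\dd b\dd a\Big].
\]
By the Birman--Schwinger principle, $\mathcal N_\ell(\varepsilon)=\mathfrak n(1,B_\varepsilon)$, where
\[
B_\varepsilon(r,s)=\frac{\mathsf k(r,s)}{\sqrt{(N(r)-1+\varepsilon)(N(s)-1+\varepsilon)}}.
\]

We have $\int_0^rW\lesssim\min(r,1)e^{r^2/2}$ and $N-1\gtrsim\min(r,1)^2(1+r)$. For $r\le s$ and $s\ge1$, this gives
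\[
|B_\varepsilon(r,s)|^2\lesssim\frac{e^{-(s^2-r^2)/2}+s^4e^{-s^2/2}}{(1+r)s},
\]
which is integrable over that region.

For $r\le s\le1$, orthogonality gives $\int_0^rP_\ell(a/r)P_\ell(a/s)\dd a=r^{\ell+1}s^{-\ell}/(2\ell+1)$. Hence, uniformly in $\varepsilon$,
\[
B_\varepsilon(r,s)=\frac{12}{2\ell+1}\,\chi_\varepsilon(r)\chi_\varepsilon(s)\frac{r^\ell}{s^{\ell+1}}+O(s),\qquad\chi_\varepsilon(r):=\frac{r\,\mathbf 1_{r<1}}{\sqrt{r^2+6\varepsilon}}.
\]
Under the unitary change of variable $r=e^t$, the main term becomes $\chi_\varepsilon C\chi_\varepsilon$ with $q=\ell+\frac12$. Let $J=[\frac12\log\varepsilon,0]$. The function $\chi_\varepsilon(e^t)-\mathbf 1_J(t)$ is bounded in $L^2(\mathrm dt)$, uniformly in $\varepsilon$, and the convolution kernel of $C$ is in $L^2$. Thus $B_\varepsilon-C_J$ is bounded in Hilbert--Schmidt norm, uniformly in $\varepsilon$. By Weyl's inequalities, for $0<\delta<1$,
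\[
\mathfrak n(1+\delta,C_J)-O(\delta^{-2})\le\mathcal N_\ell(\varepsilon)\le\mathfrak n(1-\delta,C_J)+O(\delta^{-2}).
\]
Divide by $|\log\varepsilon|=2|J|$, apply \eqref{szego}, and let $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Every eigenvalue of $\LL$ is an eigenvalue of some $\LL_\ell$. For $\ell\ge3$ there is none, by Lemma \ref{dilation} and Proposition \ref{propcomm}. For $\ell\le2$ there is none in $[\nu_0,\infty)$, by Propositions \ref{prop01} and \ref{prop2}. By Lemma \ref{dilation}, there is no singular continuous spectrum, and $[\nu_0,\infty)$ is the essential spectrum of each $\LL_\ell$. The spectrum on this interval is therefore purely absolutely continuous.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Inequality \eqref{sharp} and its optimality are Proposition \ref{propsharp}. The absence of eigenvalues for $\ell\ge3$ was shown in the preceding proof. Part (2) is Proposition \ref{propcount}. Its limit is positive for $\ell=0,1,2$, so each of these sectors contains infinitely many eigenfunctions.
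\end{proof}

\end{document}
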